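\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\G{\mathcal{G}}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\def\nb{\bar{\mathfrak{n}}}
\def\oo{\mathfrak{o}}
\def\Ind{\operatorname{Ind}}

\begin{document}

\title[Fourier coefficients of theta representations]{On the Fourier coefficients of theta representations for even covers of $Sp_{2r}$ and $Spin_{2r}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Theta$ be a global theta representation, that is, a multi-residue of a Borel Eisenstein series, on the $n$-fold cover of $Sp_{2r}$ with $4\mid n$, or of the split group $Spin_{2r}$ with $n$ even, over a totally imaginary number field. For all such $n$ and all $r$ we determine the largest nilpotent orbit that supports a Fourier coefficient of $\Theta$. In particular, $\Theta$ is globally generic if and only if $n\geq 4r$ in the first case, and if and only if $n\geq 2r-2$ in the second.
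\end{abstract}

\maketitle

\section{introduction}\label{intro}

Most applications of a residual automorphic representation depend on knowing which of its Fourier coefficients are nonzero. On an $n$-fold cover of a split group, the basic residual representation is the theta representation $\Theta$. It is trivial when $n=1$, and for the double cover of $Sp_{2r}$ it is generated by the classical theta series. For $GL_r$, Kazhdan and Patterson \cite{K-P} showed that $\Theta$ is generic exactly when $n\geq r$, and Cai \cite{Cai} found the largest orbit supporting a coefficient for all $n$.

For other groups the expected orbit has been described by Friedberg and Ginzburg \cite{F-G2} for odd covers of $Sp_{2r}$, and in general, in local terms, by Gao and Tsai \cite{G-T}; see also Gao-Liu-Tsai \cite{G-L-T}. The local conjecture for unramified representations of tame covers is treated by Karasiewicz, Okada and Wang \cite{K-O-W}, and Karasiewicz \cite{Ka} studies local genericity for tame covers of high degree. The global question matters for the construction of liftings (Friedberg-Ginzburg \cite{F-G3}). Apart from the partial results of \cite{F-G2}, it has been answered mainly in low degree; see Bump-Friedberg-Ginzburg \cite{B-F-G} and Loke-Savin \cite{L-S} for double covers, and Leslie \cite{Le} for the four-fold cover of $Sp_{2r}$.

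Local results only bound the global orbit from above. Since Whittaker models on covers are not unique, a global coefficient is usually not an Euler product, and the problem is to show that it is not zero. Friedberg and Ginzburg \cite{F-G1} solved a problem of this kind for Eisenstein series on covers of $GL_m$. They computed the exponent of one coefficient in two ways, and found that the answers disagree unless a larger orbit contributes. They also explain why this is special to general linear groups. In $Sp_{2r}$ and $Spin_{2r}$ the orbit just below the regular one is in general distinguished, so it has no exponent to compute.

In this paper we determine the orbit of $\Theta$ in every rank for all covers of $Spin_{2r}$ of even degree (Theorem~\ref{th1}) and for all covers of $Sp_{2r}$ of degree divisible by four (Theorem~\ref{th2}). To pass over a distinguished orbit, we descend to a cover of $SL_2$ and compare the constant term of the descent with the spectral decomposition of that cover. In one critical rank, on which all the higher ranks depend, this comparison takes place at a pole of the Eisenstein series. There it gives only a local-global principle (Proposition~\ref{prop1}), and we must prove that $\Theta$ is locally generic at the places dividing $n$. For $Spin_{2r}$ we deduce this from a degenerate principal series on a larger group. For $Sp_{2r}$ that series has two summands, and we use quadratic reciprocity to show that each of them is generic for some character.

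Our results concern nonvanishing, and give no formula for the coefficients. We do not treat the other covers of the classical groups here. We have also not been able to prove genericity for $F_4$, $E_6$, $E_7$ or $E_8$. For those groups the corresponding expansions involve other distinguished orbits along with the regular one, and we cannot separate their contributions.

\section{Notation and Preliminaries}\label{notation}

\subsection{Theta representations}
Let $F$ be a totally imaginary number field containing the group $\mu_n$ of $n$-th roots of unity. (The first condition follows from the second if $n>2$.) Fix an embedding $\mu_n\subset\C^\times$ and a nontrivial character $\psi$ of $F\backslash\A$. We write $[U]=U(F)\backslash U(\A)$. We consider two cases:
\begin{itemize}
\item the \emph{orthogonal case}: $G_r=Spin_{2r}$, $n$ is even, and $k=n$;
\item the \emph{symplectic case}: $G_r=Sp_{2r}$, $4\mid n$, and $k=n/2$.
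\end{itemize}
Let $B=TU$ be the standard Borel subgroup, $\bar U$ the opposite of $U$, and $\pm\epsilon_1,\dots,\pm\epsilon_r$ the weights of the standard representation. We embed $G_j$ in $G_r$ using the last $j$ coordinates.

Let $\tilde G_r$ be the $n$-fold Matsumoto cover of $G_r(\A)$. Its Steinberg elements satisfy $h_\alpha(x)h_\alpha(y)=(x,y)_{n_\alpha}h_\alpha(xy)$, where $n_\alpha=n$ for the long roots of $Sp_{2r}$ and $n_\alpha=k$ for all other roots. Thus a standard subgroup $SL_l$ inherits a $k$-fold cover. We use the canonical splittings over the rational points, over unipotent groups, and over $K_v=G_r(\oo_v)$ for $v\nmid n$. Automorphic forms are smooth, genuine and of uniform moderate growth.

Let $G$ be $G_r$ or $SL_l$, and define $\nu$ by $\langle\nu,\alpha^\vee\rangle=1/n_\alpha$ for the simple roots $\alpha$. For $G_r$ we have
$$n\nu=(r-1,\dots,1,0),\qquad\text{resp.}\qquad n\nu=(2r-1,\dots,3,1).$$
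Let $\T(G)$ be the space of automorphic forms $\varphi$ that are concentrated on $B$, in the sense of M\oe glin-Waldspurger \cite{M-W}, and whose constant term satisfies
$$\varphi_B(h_\alpha(x^{n_\alpha})g)=|x|^{n_\alpha\langle\rho-\nu,\alpha^\vee\rangle}\varphi_B(g)\qquad(x\in\A^\times)$$
for all roots $\alpha$. Such a form is determined by $\varphi_B$, and is square integrable by Langlands' criterion. The irreducible summands $\Theta=\otimes\Theta_v$ of $\T(G)$ are the \emph{theta representations}; they arise as the residues of Borel Eisenstein series at $\nu$. If $P$ is a standard parabolic subgroup, then the right translates of $\varphi_P$ restrict to elements of $\T$ on each factor of the derived Levi subgroup.

We recall some standard facts; see \cite{K-P}, I.2 and II.1, Gao \cite{Gao} and Ban-Jantzen \cite{B-J}. The center of $\tilde T$ acts on the constant terms of $\Theta$ by a character $\chi|\cdot|^{\rho-\nu}$, where $\chi$ is unitary and trivial on all $h_\alpha(x^{n_\alpha})$, and hence Weyl invariant. The component $\Theta_v$ is the unique irreducible subrepresentation of the principal series $I(\chi_v,-\nu)$, and is a quotient of $I(\chi_v,\nu)$. For finite $v$ its Jacquet module along $B$ is irreducible. Two choices of $\chi_v$ differ by the commutator with an element of the adjoint torus $T_{ad}(F_v)$, so this group permutes the local theta representations transitively.

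Let $\mathsf s\in\g(F)$ be semisimple with even integral eigenvalues, and let $f\in\g(F)$ have weight $-2$. Put
$$\F_{\mathsf s,f}\varphi(g)=\int_{[\exp\g^{\mathsf s}_{\geq2}]}\varphi(ug)\,\bar\psi(\langle f,\log u\rangle)\,du,$$
where $\langle\,,\rangle$ is the Killing form. For arbitrary rational eigenvalues see Gomez-Gourevitch-Sahi \cite{G-G-S}. We say that $\varphi$ \emph{supports} $f$, or the Jordan type of $f$, if $\F_{\mathsf s,f}\varphi\neq0$ for some $\mathsf s$. One may then take $\mathsf s$ to be a neutral element for $f$ (\cite{G-G-S}, Theorem C; for covers, \cite{G-G-K-P-S}). We denote by $\mathcal O(\Theta)$ the set of maximal geometric orbits supported by forms in $\Theta$.

\begin{lemma}\label{bound}
{\rm (a)} Let $\Phi_\nu=\{\alpha:\langle\nu,\alpha^\vee\rangle\in\mathbb Z\}$. There is a nilpotent orbit $\mathcal O_\nu$, with centralizer of dimension $r+|\Phi_\nu|$, whose closure contains every $f$ supported by a form in $\T(G_r)$.

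{\rm (b)} Suppose that for each factor $G'$ of a derived standard Levi subgroup, every nonzero form in $\T(G')$ supports a given orbit. Then every nonzero form in $\T(G_r)$ supports the sum of these orbits.
\end{lemma}

\begin{proof}
At a complex place $\chi_v$ is trivial, so $\Theta_v$ is the irreducible spherical representation with parameter $\nu$. Its annihilator is the maximal ideal with this infinitesimal character. Since $\nu$ is regular, the associated variety is the closure of one orbit, of dimension $|\Phi|-|\Phi_\nu|$ (Joseph \cite{Jo}; see also \cite{G-T}). A nonzero coefficient gives a generalized Whittaker functional on $\Theta_v$, so $f$ lies in this variety by Matumoto \cite{Ma}. This proves (a). For (b), take the constant term and apply the coefficients of the factors one after another. The factors commute in the cover, so at each stage we have a nonzero element of $\T$ on the next factor. The result is a coefficient $\F_{\mathsf s,f}$ in which $\mathsf s$ has a large central part.
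\end{proof}

\subsection{Root exchange and descent}\label{descent}
Let $G$ be $G_r$ or $SL_r$. Let $Z$ be the coweight that defines the stabilizer $P=MN$ of the first coordinate line, and let $\n,\nb$ be the eigenspaces of $Z$ in $\g$ with eigenvalues $1,-1$. Let $(e,h,f)$ be a rational $\mathfrak{sl}_2$-triple in the Lie algebra of $G_{r-1}$ (or of $SL_{r-1}$), and let $p$ be the number of Jordan blocks of $f$. We assume that the blocks are all odd in the orthogonal case, that they are all even in the symplectic case, and that $p=1$ for $SL_r$. For $Spin_4$ this means $f=0$ and $p=2$. Subscripts denote $h$-weights, and $\nb^e$ is the space of highest weight vectors.

All the weights on $\n$ have the same parity $t_0\in\{0,1\}$. For $t\equiv t_0\bmod 2$ write $\F_t^{f'}=\F_{h+tZ,f'}$. The following form of the root exchange of Ginzburg-Rallis-Soudry \cite{G-R-S} is a special case of the deformations in \cite{G-G-S}. We identify nilpotent elements with their exponentials.

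\begin{lemma}\label{exchange}
Let $t\geq0$; for $SL_r$ we also allow $t=-1$. For $x\in\n_{-t}(\A)$ we have
\begin{equation}\label{ex}
\F_t^f\varphi(xg)=\sum_{\xi\in\nb^e_t(F)}\ \int_{\nb_{t+2}(\A)}\F_{t+2}^{f+\xi}\varphi(yg)\,\psi(\langle\xi+[f,y],x\rangle)\,dy,
\end{equation}
with absolute convergence. The same holds with $-Z$ in place of $Z$.
\end{lemma}

\begin{proof}
The groups of integration for $t$ and $t+2$ are $C\cdot\nb_{t+2}$ and $C\cdot\n_{-t}$, where $C$ is their intersection. Integrate over $[C]$ and expand along $[\n_{-t}]$. The terms are the $\F_{t+2}^{f+\xi}\varphi$ with $\xi\in\nb_t(F)$. An element $y\in\nb_{t+2}$ commutes with $h+(t+2)Z$ and conjugates $f+\xi$ to $f+\xi+[y,f]$. Since $\operatorname{ad}f$ maps $\nb_{t+2}$ isomorphically onto a complement of $\nb_t^e$ in $\nb_t$, the integral over $[\nb_{t+2}]$ unfolds to \eqref{ex} with $x=0$. Moving $x$ to the left gives the general case.
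\end{proof}

By Fourier inversion in $x$, the left side of \eqref{ex} determines each integrand. This inversion may also be carried out at any chosen set of places. Starting at $t_0$ and repeatedly expanding the term $\xi=0$, we write $\F^f_{t_0}\varphi$ as an iterated integral of $\F_{h,f}(\varphi_P)$, plus \emph{higher terms}, those with some $\xi\neq0$. If $\xi$ belongs to a block of $f$ (a nondegenerate one, in the case of $G_r$), then the Jordan type of $f+\xi$ is obtained from that of $f$ by lengthening this block by two, or by one for $SL_r$.

The next lemma is the argument of \cite{F-G1}.

\begin{lemma}\label{torus}
Let $G=Spin_{2r}$ or $SL_r$, and let $\varphi\in\T(G)$. If $\F_{h,f}(\varphi_P)\neq0$ and $p\neq2\langle\nu,Z\rangle$, then some higher term for $Z$ or for $-Z$ is nonzero. In particular, every nonzero form in $\T(SL_l)$ is generic if $l\leq k$.
\end{lemma}

\begin{proof}
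Suppose that all higher terms vanish. Then the nonzero function $\F_{t_0}^f\varphi$ is an eigenfunction for left translation by $\exp(\mathbb RZ)$ at an archimedean place. The expansions for $Z$ and for $-Z$ give its exponent as
$$\tfrac12\dim\n-\langle\nu,Z\rangle-\dim\nb_{\geq2+t_0}\qquad\text{and}\qquad-\tfrac12\dim\n+\langle\nu,Z\rangle+\dim\n_{\geq2-t_0}.$$
The two last dimensions add up to $\dim\n-p$, so $p=2\langle\nu,Z\rangle$. For $SL_l$ we have $2\langle\nu,Z\rangle=(l-1)/k<1$, and the final assertion follows by induction on $l$.
\end{proof}

Now let $G=G_r$. We attach to $\varphi$ an automorphic function $D$ on an $m$-fold cover of a subgroup $H\cong SL_2$ that centralizes the triple. Let $N_H=H\cap N$, and let $\bar N_H$ be its opposite.

In the orthogonal case, suppose that $f$ has a block of size one, spanned by an anisotropic vector $u$. Let $H$ be the spin group of the span of $u$ and the first hyperbolic plane, and let $D$ be the restriction of $\F_0^f\varphi$. Here $m=n/2$. The constant term $D_{N_H}$ is given by the expansion above, with $\xi$ restricted to be orthogonal to $u$ at $t=0$.

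In the symplectic case, let $H$ be the subgroup attached to the root $2\epsilon_1$. The group $U_0=\exp\g^h_{\geq1}$ maps onto a Heisenberg group of dimension $2p+1$. With $\theta_\phi$ the theta series of its Weil representation $\omega_f$, put
$$D(g)=\int_{[U_0]}\varphi(ug)\,\overline{\theta_\phi(ug)}\,du .$$
Since $4\mid n$, twisting by the metaplectic double cover does not change the degree, so $m=n$. Unfolding the theta series, we find that the Fourier coefficient of $D$ at $\zeta\in\g_{-2\epsilon_1}(F)$ is
\begin{equation}\label{FJ}
\int_{\nb_1(\A)}\F_1^{f+\zeta}\varphi(yg)\,\overline{\omega_f(g)\phi(y)}\,dy .
\end{equation}
For the coefficients along $\bar N_H$ one replaces $Z$ by $-Z$ and $\phi$ by its Fourier transform $\hat\phi$.

In both cases, $D_{N_H}$ is an iterated integral of $\F_{h,f}(\varphi_P)$ over $V=\exp\nb_{>0}$, plus higher terms. A term of $\varphi_P$ with exponent $\langle\rho,Z\rangle+\lambda_1$ along $Z$ contributes a term with exponent $1+s$ along the coroot of $H$. Counting dimensions as in Lemma~\ref{torus} gives
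\begin{equation}\label{s}
s=p-1+2\lambda_1\quad\text{(orthogonal)},\qquad s=\tfrac p2+\lambda_1\quad\text{(symplectic)}.
\end{equation}
If $f$ is regular in $G_{r-1}$, the higher terms are integrals of Whittaker coefficients of $\varphi$. Their sum is then rapidly decreasing in the cusp of $H$, as one sees by integrating by parts in the variables $x$ of \eqref{ex}.

\subsection{A lemma in rank one}
Let $\tilde H$ be the $m$-fold cover of $SL_2(\A)$. In this subsection $N,\bar N,T$, $h(x)$ and the Weyl element $w$ refer to $SL_2$. Let $\ell(uh(x)\kappa)=\log|x|$, for $u\in N(\A)$ and $\kappa$ in a maximal compact subgroup. For a Hecke character $\eta$ of finite order, let $I(s,\eta)$ be the space of smooth genuine functions $\beta$ on $N(\A)T(F)\backslash\tilde H$ with $\beta(h(x^m)g)=\eta(x)|x|^{m(1+s)}\beta(g)$.

\begin{lemma}\label{rank1}
Let $D$ be a smooth genuine automorphic function on $\tilde H$ of uniform moderate growth.

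{\rm (a)} Suppose that $D_N\in I(s,\eta)$, where either $1/m<s<1$, or $s=0$ and $\eta=1$. Then $D_N=0$.

{\rm (b)} Suppose that $D_N=\sum\beta_{s,i}\,\ell^i+\varrho$, where the sum is finite, $1/m\leq s<1$, $\beta_{s,i}\in I(s,1)$, and $\varrho$ decreases rapidly as $\ell\to\infty$. Let $\beta=\beta_{s,i}$ with $(s,i)$ lexicographically largest. Let $S$ be a finite set of finite places, and let $v_0\notin S$ be a finite place. Assume that every other finite place is prime to $m$, and that $D$ is fixed there by a hyperspecial subgroup. If $\varrho(wg)=0$ whenever $g_S=1$, then
$$\int_{\bar N(F_S)}\beta(ug)\,du=0\qquad\text{whenever }g_S=1.$$
\end{lemma}

\begin{proof}
We may assume that $D$ is $K$-finite, for a maximal compact subgroup $K$ containing the given hyperspecial subgroups. For $\beta\in I(s,\eta)$ put $\beta_z=\beta e^{(z-s)\ell}$ and $M(z)\beta(g)=\int_{\bar N(\A)}\beta_z(ug)\,du$. This is a product of local operators $M_v(z)$, which converge for $\Re z>0$. On spherical vectors they contribute $L_v(mz,\eta)/L_v(1+mz,\eta)$ (McNamara \cite{Mc}). So the only pole with $\Re z>0$ is a simple one at $z=1/m$, for $\eta=1$.

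At a finite place the operator $M_v'(z)$ in the opposite direction is holomorphic for $\Re z>0$, and $M'_v(z)M_v(z)$ is a nonzero multiple of
$$\frac{L_v(mz,\eta)\,L_v(-mz,\eta^{-1})}{L_v(1+mz,\eta)\,L_v(1-mz,\eta^{-1})},$$
also when $v\mid m$ (Gao-Shahidi-Szpruch \cite{G-S-S}). At a complex place the principal series is irreducible for $0<z<1$. Hence for $0<z<1$ the operator $M_v(z)$ is injective, unless $v$ is finite, $\eta_v=1$ and $z=1/m$. In that case $M'_vM_v$ has a simple zero.

We treat (b) and the first case of (a) together; in the latter $S=\emptyset$ and $\varrho=0$. For each $(s,i)$ subtract from $D$ the constant Laurent coefficient of $\partial_z^iE((\beta_{s,i})_z)$ at $z=s$. The difference $R$ is square integrable. On the set $\Omega=\{g:g_S=1\}$, and on its right translates by a small open subgroup, $-R_{\bar N}$ is the sum of the corresponding Laurent coefficients of $\partial_z^iM(z)\beta_{s,i}$. These have negative normalized exponents.

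Pair $R_{\bar N}$ with a compactly supported test function, and move that function away from the cusp by unitarily normalized archimedean translations. By the Plancherel formula, the contribution of the continuous spectrum of $R$ stays bounded. A nonzero sum of terms with negative exponents does not stay bounded. Therefore $R_{\bar N}$ agrees on $\Omega$ with the constant term of the residual part of $R$. That constant term lies in the image of $\operatorname{Res}_{z=1/m}M(z)$.

If $s>1/m$, the leading term of this identity is $M(s)\beta=0$ on $\Omega$. The operators outside $S$ are injective and the partial $L$-functions are finite and nonzero, so the assertion follows.

If $s=1/m$, the coefficient of the $(i+1)$-st power of the logarithm shows that $M(z)\beta$ is holomorphic at $s$ on $\Omega$. The coefficient of the $i$-th power shows that its value agrees on $\Omega$ with an element of the image of the residue. That image is killed by $M'_{v_0}(s)$. Hence $M'_{v_0}(z)M(z)\beta$ vanishes on $\Omega$ at $z=s$. In this expression the simple zero of $M'_{v_0}M_{v_0}$ cancels the simple pole of the partial zeta function, and the archimedean operators are injective. This proves (b).

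Finally let $\beta=D_N\in I(0,1)$. We now use the operator $M(z)\beta(g)=\int\beta_z(wug)\,du$, and first show that $M(0)=-1$. Let $\Sigma$ be a large finite set of places, including the archimedean ones. For $g$ trivial outside $\Sigma$,
$$M(z)\beta(g)=\frac{\zeta^\Sigma(mz)}{\zeta^\Sigma(1+mz)}\int_{N(F_\Sigma)}\beta_z(wug)\,du .$$
The quotient vanishes to order $|\Sigma|$ at $0$, with negative leading coefficient. The integral has a pole of order at most $|\Sigma|$. The coefficient of $z^{-|\Sigma|}$ is a positive multiple of the average of $|x|\,\beta(wh(x)w^{-1}g)$ over $x\in F_\Sigma^\times/F_\Sigma^{\times m}$. Replacing $x$ by $yx$, with $y$ a $\Sigma$-unit, multiplies this function by a Hilbert symbol of $y$ and $x$. By class field theory the $\Sigma$-units are their own annihilator for this symbol, so the average is a positive multiple of $\beta(g)$. As $M(0)$ is unitary, $M(0)=-1$.

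Let $E_X$ be the pseudo-Eisenstein series of $\beta\cdot b(\ell/X)$, where $b\geq0$ is a nonzero even test function. The inner product formula and $M(it)=-1+O(t)$ give $\|E_X\|=O(1)$ as $X\to\infty$. The support of $E_X$ has height $O(X)$, so $D$ has norm $O(X^{1/2})$ there. But $\langle D,E_X\rangle$ is a fixed positive multiple of $X\|\beta\|^2$. Hence $\beta=0$.
\end{proof}

\subsection{A local-global principle}
We take Whittaker coefficients along $\bar U$. In the symplectic case, a generic character has \emph{class} $a$ if its coefficient on the long simple root is $a$ times a square.

In the orthogonal case, let $u$ be an anisotropic vector in the last hyperbolic plane. A generic character is \emph{$u$-admissible} if its nilpotent element kills $u$. This fixes the ratio of its last two coefficients. Given $\Theta$, define $\eta_u(x)=\chi(h(x^m))$, where $h$ is the Steinberg torus of the group $H$ attached to $u$. By Weyl invariance, $\eta_u$ is unchanged if the first hyperbolic plane is replaced by any other but the last. The group $H$ is diagonal in the two copies of $SL_2$ attached to $\epsilon_1\pm\epsilon_r$, so
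$$h(x)=h_{\epsilon_1-\epsilon_r}(x)\,h_{\epsilon_1+\epsilon_r}(x)\,(x,a)_n^{-1},$$
where $a$ runs over $F^\times$ as $u$ varies. It follows that $\eta_u^2=1$, and that changing $u$ multiplies $\eta_u$ by an arbitrary quadratic character. So we can choose $u$ with $\eta_u=1$.

\begin{proposition}\label{prop1}
{\rm (a)} In the orthogonal case let $2\leq r\leq n/2$, and let $\eta_u=1$. If every finite component $\Theta_v$ is generic for some $u$-admissible character, then $\Theta$ has a nonzero $u$-admissible Whittaker coefficient.

{\rm (b)} In the symplectic case let $\Pi$ be an irreducible space of automorphic forms concentrated on $B$. Assume that its generalized eigencharacters on $B$ are of the form $\chi|\cdot|^{\rho+\lambda}$, with $\chi$ trivial on all $h_\alpha(x^{n_\alpha})$, $\lambda$ real, and $|\lambda_i|\leq(k-1)/n$. Let $a\in F^\times$, let $S$ be a finite set of finite places, and let $v_0\notin S$ be a finite place. Assume that at every other finite place $v$ we have $v\nmid n$, $\Pi_v$ is unramified, and $\psi_v(a\,\cdot)$ has even conductor. If $\Pi_v$ is generic of class $a$ for all $v\in S$, then $\Pi$ is globally generic of class $a$.
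\end{proposition}

Note that nothing is assumed about $\Pi_{v_0}$ in (b).

\begin{proof}
In case (a), put $\Pi=\Theta$ and $T'=\ker\epsilon_r$. Let $S$ contain the finite places where $n$ or a coordinate of $u$ is not a unit, or where $\Theta$ is ramified. The place $v_0$ is chosen below. In case (b), put $T'=T$, and call a character admissible if it has class $a$. Call a finite place outside $S\cup\{v_0\}$ \emph{good}. Let $\G$ be the set of $g$ with $g_S=1$ and $g_v\in T'(F_v)$ at the good places.

\emph{The test vector.} Let $\psi_S$ be an admissible character of $\bar U(F_S)$ for which $\Pi_S$ is generic. Take a vector with nonzero image in the $\psi_S$-coinvariants, which is spherical at the good places, and in case (a) at all finite places outside $S$. Average it against $\bar\psi_S$ over a large compact open subgroup $J\subset\bar U(F_S)$ that is a product of subgroups of the root groups. The resulting $\varphi$ is nonzero and transforms under $J$ by $\psi_S$. Only the open Bruhat cell carries generic characters (cf.\ Casselman-Shalika \cite{C-S}). So for $J$ large, $\varphi_B(g)=0$ unless $g_S\in B(F_S)J$.

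Let $P_j=M_jN_j$ and $Z_j$ be the data of Section~\ref{descent} for $G_j$. Put $\varphi_r=\varphi$. Let $\varphi_{j-1}$ be the leading coefficient of the constant term of $\varphi_j$ along $N_j$, that is, the coefficient of the largest exponent along $Z_j$ and of the highest power of the logarithm. These are nonzero functions on $\tilde G_r$, and their formation commutes with right translation. They are concentrated on $B$, so the support of $\varphi_B$ gives
\begin{equation}\label{support}
\varphi_{j-1}(\bar ng)=1_J(\bar n)\,\psi_S(\bar n)\,\varphi_{j-1}(g)\qquad(\bar n\in\bar N_j(F_S),\ g_S=1).
\end{equation}
The last of these functions is $\varphi_1=\varphi_B$ in case (a), and $\varphi_0$ in case (b). It is left $T(F)$-invariant, and is nonzero at a point whose finite components lie in $T$. In case (b), weak approximation shows that it is nonzero on $\G$. In case (a), $T\cong T'\times GL_1$. By Dirichlet's theorem we can move the $GL_1$-coordinate so that it is close to $1$ at $S$ and is a unit at all other finite places but one, which we call $v_0$. So again the function is nonzero on $\G$.

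We now show by induction on $j$ that some admissible Whittaker coefficient of $\varphi_j$ along $G_j$ is nonzero on $\G$. The case $j=r$ is the Proposition. Let $j\geq2$, and let $W=\F_{h,f}\varphi_{j-1}$ be such a coefficient for $j-1$. We apply Section~\ref{descent} to $G_j$ and this triple. The case $j=1$ of (b) is treated at the end.

\emph{The good places.} For $g\in\G$ let $\delta(g)=\prod_v\prod_\epsilon|\epsilon(g_v)|$. Here $v$ runs over the good places, and $\epsilon$ over the weights of the standard representation of $G_{j-1}$ that are positive on $h$. On the support of $W$ in $\G$ each factor is bounded, and is at most $1$ for almost all $v$. So we can choose $g\in\G$ with $W(g)\neq0$ and $\delta(g)$ maximal.

Let $v$ be good and $y\in V(F_v)$. The group $V$ lies in a subgroup of type $A$ whose torus is contained in $T'$. The Iwasawa decomposition there gives $g^{-1}yg=u't'\kappa$, with $u'$ in the unipotent group defining $W$, $t'\in T'(F_v)$ and $\kappa\in K_v$. Moreover $\delta(t')>1$ unless $g^{-1}yg\in K_v$. By maximality, only $y\in gK_vg^{-1}$ contribute to the integral over $V$, whatever the components at $v_0$ and at infinity.

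In case (b), let $\phi_v$ be the vector fixed by $gK_vg^{-1}\cap H$. It exists by the assumption on the conductor, and is the characteristic function of a lattice. Thus the good places contribute a positive constant.

\emph{The places in $S$.} Consider \eqref{ex} for $-Z_j$. Averaging over a large compact open subgroup of $\nb_{-t}(F_S)$ restricts $y_S\in\n_{t+2}(F_S)$ to a small neighborhood of $0$. Apply such an average to $\varphi$ for each $t\geq0$ with $\n_{t+2}\neq0$. Begin with the largest $t$, and take each subgroup large enough that the neighborhood fixes the vector obtained so far. Call the result $\varphi'$. In case (b), let $\hat\phi_S$ be the characteristic function of a sufficiently small neighborhood of $0$.

Let $D$ be the descent of the right translate of $\varphi'_j$ by $g$. It is fixed by a hyperspecial subgroup at each good place. By \eqref{s} its exponents satisfy $1/m\leq s<1$. Indeed $s=1-(2j-2)/n$ in case (a), and $s=\frac12+\lambda_i$ in case (b). In both cases $\eta=1$. So $D$ is as in Lemma~\ref{rank1}(b), with $\beta$ the integral over $V$ of the translates of $W$, and $\varrho$ the sum of the higher terms.

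We compute $\int_{\bar N_H(F_S)}\beta(\bar u)\,d\bar u$. The character $\psi_S$ is trivial on $V$, on $\bar N_H$ and on the groups over which we averaged. (For $j=2$ in case (a), this is the meaning of admissibility.) By \eqref{support}, the integrand at $S$ is therefore a nonnegative function of compact support that is positive at the identity. In case (b) the factor coming from $\phi_S$ is constant on this support. So the places in $S$ contribute a nonzero constant. What remains is the iterated integral of $W$ over $V$ at $v_0$ and at infinity. By Fourier inversion it is nonzero, after changing $g$ and $\phi$ at those places.

By Lemma~\ref{rank1}(b), $\varrho(wx)\neq0$ for some $x$ with $x_S=1$. We may take $x$ in the torus of $H$ at the good places. Now $\varrho(wx)$ is the sum of the higher terms for $-Z_j$, and by the choice of $\varphi'$ and $\phi_S$ their integrations at $S$ collapse. Hence an admissible Whittaker coefficient of $\varphi_j$ is nonzero at $yxg$, for some $y\in\exp\n_{>0}(\A)$ with $y_S=1$. The Iwasawa decomposition, used as above, moves this point into $\G$.

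For $j=1$ in case (b), take $D=\varphi_1(\,\cdot\,g)\,\overline{\theta_\phi}$, where $\theta_\phi$ is the theta series in one variable whose nonconstant Fourier coefficients along $\bar N_H$ have class $a$. Then $\beta$ is the product of $\varphi_0$ and the constant term of $\overline{\theta_\phi}$, we again have $s=\frac12+\lambda_r$, and $\varrho$ involves only Whittaker coefficients of class $a$. Take $\phi$ spherical at the good places. Take $\hat\phi_S$ supported near a suitable nonzero point, so that $J\cap\bar N_H$ acts on $\phi_S$ by $\psi_S$ and $\phi_S(0)\neq0$. Then \eqref{support} shows that the integral of $\beta$ is nonzero, and we conclude as before.
\end{proof}

\subsection{A degenerate principal series}\label{siegel}
We will check the local hypotheses of Proposition~\ref{prop1} on a larger group $G_l$. In the orthogonal case let $2\leq r\leq n/2$ and $l=2r-1$. In the symplectic case let $l=2r=k$. The constant terms of a theta representation of $\tilde G_l$ along the Siegel parabolic give an irreducible residual representation of the Levi subgroup. Let $\tau$ be its unitary twist. It has the single exponent
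$$\lambda=\tfrac1{2k}\,(-(l-1),-(l-3),\dots,l-1).$$
For finite $v$ let $I_v=\Ind\tau_v$. Let $L\subset G_l$ be the standard Levi subgroup with derived group $G_r$.

\begin{lemma}\label{local}
The representation $I_v$ is generic for every generic character. It is irreducible in the orthogonal case, and is a sum of at most two irreducibles in the symplectic case. Some summand has an antidominant exponent. Any such summand is a subquotient of $\Ind_L\sigma_v$, where $\sigma_v$ is irreducible and restricts to a sum of theta representations of the cover of $G_r(F_v)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{torus}, $\tau$ is generic. The Siegel Levi has connected center (in the orthogonal case because $l$ is odd), so its generic characters are all conjugate. The first claim follows by heredity of Whittaker models.

By the geometric lemma, the exponents of $I_v$ are the shuffles of $(\lambda_1,\dots,\lambda_{l-i})$ and $(-\lambda_l,\dots,-\lambda_{l-i+1})$. Here $0\leq i\leq l$, and $i$ is even in the orthogonal case. Such a shuffle equals $\lambda$ only if $i=0$ or $i=l$. Since $I_v$ is unitary and each summand has the exponent $\lambda$, this bounds the number of summands. Taking $|i-l/2|\leq1/2$ gives an antidominant shuffle.

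Let $\mu$ be a Weyl conjugate of $\lambda$ whose last $r$ coordinates form the vector $-\nu$ for $G_r$. Each summand of $I_v$ is a subquotient of $\Ind_L\sigma_v$, for some constituent $\sigma_v$ of the principal series of $L$ with data $(\chi_v,\mu)$. If the summand has an antidominant exponent, the geometric lemma shows that $\sigma_v$ has an exponent that is antidominant for $L$. This exponent must be $\mu$. So $\sigma_v$ is the unique irreducible subrepresentation of that principal series, and has the stated restriction.
\end{proof}

\section{Main Theorems}

\subsection{The case of $Spin_{2r}$}\label{orth}
If $2r\leq n$, put $j=0$ and $N=2r$. Otherwise write $2r=2jn+N$ with $n+2\leq N\leq3n$.

\begin{theorem}\label{th1}
Let $n$ be even, let $r\geq2$, and let $\Theta$ be a theta representation of the $n$-fold cover of $Spin_{2r}(\A)$. Then $\mathcal O(\Theta)$ is a single orbit. Its partition is the union of $(n^{2j})$ and
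$$\begin{cases}(N-1,\,1)&\text{if }N\leq n+2,\\ (n+1,\,N-n-1)&\text{if }n+2<N\leq2n,\\ (n+1,\,n-1,\,N-2n-1,\,1)&\text{if }2n<N\leq3n.\end{cases}$$
In particular, $\Theta$ is generic if and only if $n\geq2r-2$.
\end{theorem}

\begin{proof}
The centralizer of an orbit with partition $\mu$ has dimension $\frac12(\sum_i(\mu_i^t)^2-o(\mu))$, where $o(\mu)$ is the number of odd parts. On passing from $r-1$ to $r$, the number $r+|\Phi_\nu|$ grows by $1+2c$, where $c$ counts the multiples of $n$ in the list $1,2,\dots,2r-3,\,r-1$. The centralizer of the stated orbit grows by the same amount. Indeed, both increments are $1$ if $2r\leq n+2$. If $2r=2in+N'$ with $n+4\leq N'\leq3n+2$, both are $4i+3$ for $N'\leq2n$ and $4i+5$ for $N'>2n$. So the stated orbit has the same dimension as $\mathcal O_\nu$. By Lemma~\ref{bound}(a), no larger orbit is supported, and it suffices to show that this one is. By Lemma~\ref{bound}(b) and Lemma~\ref{torus}, applied to $SL_n^j\times G_{N/2}$, we may assume that $j=0$.

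\emph{The range $2r\leq n$.} Choose $u$ with $\eta_u=1$. By Lemma~\ref{local}, $\sigma_v$ is generic for every generic character. Its restriction to $G_r$ is a sum of conjugates of one theta representation under the torus of $G_l$. That torus changes the ratio of the last two coefficients of a generic character only by squares, and the torus of $G_r$ can undo this. So for every value of the ratio, this theta representation is generic for some character with that ratio. This property is preserved by $T_{ad}(F_v)$, so it holds for $\Theta_v$. By Proposition~\ref{prop1}(a), $\Theta$ has a nonzero $u$-admissible Whittaker coefficient.

\emph{The case $2r=n+2$.} Again choose $u$ with $\eta_u=1$. The constant terms $\varphi_P$ give theta representations of $\tilde G_{r-1}$ with the same $\eta_u$. By the previous step, $\F_{h,f}(\varphi_P)\neq0$ for a regular $f$ that kills $u$. (If $n=2$, then $f=0$ and this is clear.) If $\Theta$ were not generic, the higher terms would vanish. By \eqref{s} we would get a descent with $0\neq D_{N_H}\in I(0,1)$, contrary to Lemma~\ref{rank1}(a).

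\emph{The range $n+2<2r\leq2n$.} By induction the constant term supports an $f$ of type $(n+1,2r-n-3)$. Here $p=2$ and $2\langle\nu,Z\rangle=(2r-2)/n<2$. By Lemma~\ref{torus}, $\Theta$ supports $(n+1,2r-n-1)$ or $(n+3,2r-n-3)$. The second orbit is too large.

\emph{The range $2n<2r\leq3n$.} Put $b=2r-2n-1$. If $b=1$, apply Lemma~\ref{bound}(b) to $G_n$. If $b=n-1$, apply it to $SL_{n-1}\times G_{n/2+1}$. If $3\leq b\leq n-3$, then by induction the constant term supports an $f$ of type $(n+1,n-1,b-2,1)$. Form the descent using a block of size one. By \eqref{s},
$$s=3-\frac{2r-2}{n}=\frac{n+1-b}{n},$$
which lies strictly between $1/m=2/n$ and $1$. By Lemma~\ref{rank1}(a) some higher term is nonzero. It lengthens one of the first three blocks by two. Lengthening the first or the second gives an orbit that is too large. So $\Theta$ supports $(n+1,n-1,b,1)$.
\end{proof}

\subsection{The case of $Sp_{2r}$}\label{symp}
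Here the critical rank is $2r=k$, and a new phenomenon appears: genericity depends on the class of the character, even at unramified places.

\begin{lemma}\label{tame}
Let $2r=k$. Suppose that $v\nmid n$ and that $\psi_v$ is unramified. Then an unramified theta representation $\Theta_v$ fails to be generic for some class of odd valuation.
\end{lemma}

\begin{proof}
We pass to the residue field, as in Barbasch-Moy \cite{B-M} and \cite{K-O-W}. Let $K_1$ be the kernel of $K_v\to Sp_{2r}(\mathbb F_q)$. Consider generic characters $\psi'$ whose coefficients all have valuation $-1$. They represent the two classes of odd valuation, and they reduce to the two classes of generic characters over $\mathbb F_q$. The $\psi'$-coinvariants of $I(\chi_v,\nu)$ are spanned by the $\psi'$-equivariant sections supported on $B\bar U(\oo_v)$, and these are fixed by $K_1$. So if the quotient $\Theta_v$ is $\psi'$-generic, then $\Theta_v^{K_1}$ has a $\psi'$-generic constituent.

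That constituent lies in a finite principal series $\Ind(\phi_1,\dots,\phi_r)$ with all $\phi_i^k=1$. Each such character of $T(\oo_v)$ occurs exactly once in the Jacquet module of $\Theta_v$. The vectors fixed by the pro-$p$ Iwahori subgroup inject into this Jacquet module (Howard-Weissman \cite{H-W}).

Suppose that $\phi=(\phi_i)$ is trivial on a coroot $\alpha^\vee$. After conjugating, $\alpha$ is simple. The generic constituent then gives a Steinberg type for $SL_2(\oo_v)$ in the Jacquet module of $\Theta_v$ for the Levi subgroup attached to $\alpha$. On the cover of $SL_2$, the constituents of that module are theta representations. If one of them has an Iwahori-fixed vector, it is spherical by the Gindikin-Karpelevich formula, and its Iwahori-fixed vectors form a line. So it has no Steinberg type, a contradiction.

Thus $\phi_i\neq1$ and $\phi_i\neq\phi_{i'}^{\pm1}$ for $i\neq i'$. Up to inversion there are exactly $k/2=r$ nontrivial characters of order dividing $k$. So $\phi$ is unique up to the Weyl group, and one $\phi_i$ is quadratic. Inducing from $SL_2(\mathbb F_q)$, we see that the generic constituents of $\Ind\phi$ for the two classes are different. If both occurred in $\Theta_v$, then $\phi$ would occur twice in the Jacquet module.
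\end{proof}

\begin{theorem}\label{th2}
Let $n=2k$ with $k$ even, and let $\Theta$ be a theta representation of the $n$-fold cover of $Sp_{2r}(\A)$. Write $2r=jk+b$ with $0\leq b<k$. Then $\mathcal O(\Theta)$ is the single orbit $(k^j,b)$. In particular, $\Theta$ is generic if and only if $n\geq4r$.
\end{theorem}

\begin{proof}
On passing from $r-1$ to $r$, both $r+|\Phi_\nu|$ and the dimension of the centralizer of the stated orbit grow by $1+2\lfloor(2r-2)/k\rfloor$. As before, it suffices to show that this orbit is supported. Each Levi factor $SL_k$ contributes two parts equal to $k$, so we may assume that $2r<2k$.

\emph{The range $2r<k$.} A nonzero genuine automorphic function on a nontrivial cover of $SL_2$ is generic, since the two unipotent subgroups generate the cover. This settles $r=1$. For $r\geq2$, descend along a regular $f$ supported by the constant term. By \eqref{s}, $s=(k+1-2r)/n$, so $1/n<s<1$. By Lemma~\ref{rank1}(a) a higher term is nonzero, and $\Theta$ is generic.

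\emph{The case $2r=k$.} We first show that at every finite place the local theta representations are generic for some class. We use the Eisenstein series on $\tilde G_k$ induced from $\tau$, at its center of symmetry. The dichotomy below is analogous to the one between coherent and incoherent collections in Kudla-Rallis \cite{K-R}.

The character $\chi$ is Weyl invariant, and genuine automorphic representations of $\tilde T$ have multiplicity one (Weissman \cite{We}). So the space of $\tau$ is stable under the long Weyl element. The intertwining operator at the center is therefore an involution $\mathcal M$ of $\otimes I_v$, and the Eisenstein series is injective on its $+1$-eigenspace \cite{M-W}. Fix an irreducible subspace of an eigenspace at each archimedean place. On the finite part we then have $\mathcal M=c\otimes_v\mathcal M_v$, with $c=\pm1$. Here $\mathcal M_v$ is an involution proportional to the leading coefficient of the local operator, and it fixes the spherical vector for almost all $v$.

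For almost all $v$, $\mathcal M_v$ is not a scalar. Indeed, by the Gindikin-Karpelevich formula the order of the pole of the local operator is the number of pairs $i\leq i'$ with $\lambda_i+\lambda_{i'}=0$, minus the number with $\lambda_i+\lambda_{i'}=-1/k$. Both numbers are $k/2$. So the operator is holomorphic, and it takes a suitable section supported on the open cell to one that is nonzero at the identity. Thus $I_v$ has two summands, with eigenvalues $1$ and $-1$. The spherical summand is a Langlands quotient, so it has an antidominant exponent. By Lemmas~\ref{local} and~\ref{tame}, it is not generic for some class of odd valuation. We call such a class \emph{bad}.

Fix such a place $v_0$, and rescale $\psi$ so that the bad class at $v_0$ becomes the class $1$. Let $S\ni v_0$ be a finite set of finite places, outside of which $n$ is a unit, $\psi$ is unramified, and the previous paragraph applies. For each finite $v$ and each class $a\in F_v^\times/F_v^{\times2}$, choose an irreducible summand $R_v(a)$ of $I_v$ on which $\mathcal M_v$ acts by a sign $\varepsilon_v(a)$, as follows. If $v\notin S$ and $a$ has even valuation, take the spherical summand. Otherwise take a summand that is generic of class $a$, which exists by Lemma~\ref{local}. We claim that
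\begin{equation}\label{parity}
c\prod_v\varepsilon_v(a)=1\qquad\text{for every }a\in F^\times\text{ that is a square at }v_0.
\end{equation}
If not, replace $R_{v_0}(a)$ by the other summand, which is the spherical one. The resulting tensor product lies in the $+1$-eigenspace, so it is automorphic. Its exponents are Weyl conjugates of $\lambda$. Apply Proposition~\ref{prop1}(b), using the places of $S\setminus\{v_0\}$ together with those where $a$ has odd valuation. We find that this representation is globally generic of class $a$. But its component at $v_0$ is not generic of class $a$. This proves \eqref{parity}.

For $d\in F_S^\times/F_S^{\times2}$ with $d_{v_0}=1$, put $e(d)=c\prod_{v\in S}\varepsilon_v(d_v)$. By Dirichlet's theorem each such class contains prime elements of the ring of $S$-integers, and we may prescribe their residue symbol modulo another given prime. By \eqref{parity}, $e(1)=1$, and $\varepsilon_\pi(\pi)=e(d)$ for a prime $\pi$ in the class $d$.

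Let $\pi$ be a prime in the trivial class. Then $\varepsilon_\pi(\pi)=1$. So the bad class at $\pi$ is the other class of odd valuation, and $\varepsilon_\pi(y\pi)=\left(\frac y\pi\right)$ for units $y$. Now let $\pi'$ be a prime in any class $d'$. Applying \eqref{parity} to $\pi\pi'$, and using $\left(\frac{\pi'}\pi\right)=\left(\frac\pi{\pi'}\right)$, we get $\varepsilon_{\pi'}(\pi\pi')=e(d')\left(\frac\pi{\pi'}\right)$. Varying $\pi$ gives
$$\varepsilon_{\pi'}(y\pi')=e(d')\left(\frac y{\pi'}\right)\qquad\text{for all units }y.$$
Finally, apply \eqref{parity} to $\pi'\pi''$, with $\pi''$ in the class $d''$. By quadratic reciprocity,
$$e(d'd'')=e(d')\,e(d'')\prod_{v\in S}(d'_v,d''_v)_2 .$$
The quadratic Hilbert symbol is nontrivial at every finite place. Hence $\varepsilon_v$ is not constant for any $v\in S\setminus\{v_0\}$. At such a place $I_v$ has two summands, and each is generic for some class. By Lemma~\ref{local}, so is $\sigma_v$. Since $v_0$ and $S$ may be chosen so that any given finite place lies in $S\setminus\{v_0\}$, and since $T_{ad}(F_v)$ permutes the local theta representations transitively, every $\Theta_v$ is generic for some class $a_v$.

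Now take a new set $S$, containing the divisors of $n$ and the places where $\Theta$ or $\psi$ is ramified. Choose a prime element $a$ of the ring of $S$-integers that lies in the class $a_v$ for every $v\in S$, and let $v_0$ be its place. By Proposition~\ref{prop1}(b), $\Theta$ is generic.

\emph{The range $k<2r<2k$.} Here $2r=k+b$ with $2\leq b\leq k-2$. If $b=2$, the constant term supports an $f$ of type $(k)$. The descent along $f$ is nonzero and genuine, so it has a nonzero Fourier coefficient at some $\zeta\neq0$. By \eqref{FJ}, $\Theta$ supports $f+\zeta$, which has type $(k,2)$. If $b\geq4$, then by induction the constant term supports an $f$ of type $(k,b-2)$. By \eqref{s}, the descent has $s=(k+1-b)/n$, so $1/n<s<1$. By Lemma~\ref{rank1}(a), $\Theta$ supports $(k,b)$ or $(k+2,b-2)$. The second orbit is too large, and the Theorem follows.
\end{proof}

A nonzero global coefficient gives a generalized Whittaker functional on every local component. So the orbits in Theorems~\ref{th1} and~\ref{th2} also support such functionals on $\Theta_v$ at the places dividing $n$, where the cover is not tame.

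\end{document}
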